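\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.4in]{geometry}
\usepackage[linktocpage=true, colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newtheorem*{theoremone}{Theorem 1}
\newtheorem*{theoremtwo}{Theorem 2}
\newtheorem*{theoremthree}{Theorem 3}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\h}{\mathrm{ht}}
\newcommand{\res}{\upharpoonright}
\newcommand{\ns}{\subseteq_{\mathrm{NS}}}
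\newcommand{\dn}{{\downarrow}}
\newcommand{\MM}{\mathsf{MM}^{++}}
\newcommand{\BMM}{\mathsf{BMM}^{++}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\BPFA}{\mathsf{BPFA}}
\newcommand{\OCA}{\mathsf{OCA}}
\newcommand{\IGMP}{\mathsf{IGMP}}
\newcommand{\MA}{\mathsf{MA}_{\omega_1}}

\begin{document}

\title[Bounded forcing axioms and saturation]{Bounded forcing axioms do not imply \\ the saturation of Aronszajn trees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An Aronszajn tree is \emph{saturated} if it does not have $\omega_2$-many uncountable downwards closed subtrees with pairwise countable intersections. Under $\PFA$ all Aronszajn trees are saturated. We prove that under $\MM$ there is a forcing which adds no new $\omega_1$-sequences and makes every Aronszajn tree strongly non-saturated. Hence saturation is not determined by $H(\omega_2)$, and it does not follow from $\BPFA$, from Bounded Martin's Maximum, or from Woodin's axiom $(*)$. For $\BPFA$ we obtain the same conclusion from a reflecting cardinal, which is optimal. In contrast, the unbounded forcing axiom for $\sigma$-closed $*$ c.c.c.\ posets already implies saturation.
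\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Families of subtrees of an Aronszajn tree were studied by Baumgartner \cite{Bbases}. Call two uncountable downwards closed subtrees \emph{almost disjoint} if they have countable intersection. Baumgartner's work shows that after an inaccessible cardinal is L\'{e}vy collapsed to $\omega_2$, an almost disjoint family of subtrees of an Aronszajn tree has size at most $\omega_1$. Todor\v{c}evi\'{c} observed that this bound fails in the presence of a Kurepa tree (see \cite[Section 2]{Bbases}). Trees which obey the bound were named \emph{saturated} by K\"{o}nig, Larson, Moore, and Veli\v{c}kovi\'{c} \cite{KLMV} in their analysis of Moore's five element basis theorem \cite{Mfive}. They showed that the Proper Forcing Axiom $\PFA$ implies that all Aronszajn trees are saturated, and that this statement together with the Bounded Proper Forcing Axiom $\BPFA$ yields the five element basis. Their analysis leaves open whether saturation is really an additional hypothesis, or whether it follows from $\BPFA$.

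There is some reason to expect that it does follow. $\BPFA$ refutes the existence of Kurepa trees, and even of weak Kurepa trees, by the argument of \cite[Section 7]{Bpfa}. For a long time it was not known whether saturation can fail without a Kurepa tree. This problem of Moore \cite{Mstructural} was solved by Krueger and Stejskalov\'{a} \cite{KS}, using a model of \textsf{CH} with a Suslin tree. Krueger and Martinez Mendoza \cite{KM} then called a tree \emph{strongly non-saturated} if it has $\omega_2$-many uncountable downwards closed subtrees any two of which meet in a finite union of countable chains, and they added such an Aronszajn tree by a Knaster forcing. The strongest separation which we know of is again due to Krueger and Stejskalov\'{a} \cite{KS2}: a strongly non-saturated Aronszajn tree is consistent with the absence of weak Kurepa trees and, relative to a supercompact cardinal, with the indestructible guessing model principle $\IGMP$.

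These results separate saturation from particular consequences of $\PFA$. In this article we separate it from the bounded forcing axioms themselves, and in fact from everything which $\MM$ says about $H(\omega_2)$.

\begin{theoremone}
Assume $\MM$. There is a forcing $\p$ of size $\omega_2$ which adds no new $\omega_1$-sequences of ordinals and forces that every Aronszajn tree is strongly non-saturated. The extension satisfies $\BMM$, Woodin's axiom $(*)$, Todor\v{c}evi\'{c}'s Open Coloring Axiom $\OCA$, and $\IGMP$.
\end{theoremone}

So two models with the same cardinals and the same subsets of $\omega_1$ can disagree about the saturation of every Aronszajn tree. Note that $\p$ adds no subtrees. It selects an almost disjoint family from among the subtrees which are already there.

The hypothesis of Theorem 1 is consistent relative to a supercompact cardinal \cite{FMS}. For $\BPFA$ we find the exact consistency strength.

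\begin{theoremtwo}
The statement that $\BPFA$ holds and every Aronszajn tree is strongly non-saturated is equiconsistent with the existence of a reflecting cardinal.
\end{theoremtwo}

Boundedness is essential in these results, even for a small class of proper forcings.

\begin{theoremthree}
The forcing axiom for posets of the form $\sigma$-closed $*$ c.c.c.\ implies that every Aronszajn tree is saturated.
\end{theoremthree}

A condition in $\p$ specifies an \emph{open} region of a fixed tree from which the later subtrees are to be taken. The difficulty is to keep this region from vanishing at limit stages. Our main tool is the notion of a \emph{good} countable model. Whenever there are stationarily many good models, a forcing with finite conditions adds a new open region inside all of the given ones (Section 3). We produce good models by a fusion argument (Section 4). Then we apply $\MM$ twice, first to a variant of Namba forcing \cite{Namba} and then to $\p$ itself, to find lower bounds in the ground model (Section 5). Sections 6 and 7 complete the proof of Theorem 1, and Sections 8 and 9 contain the proofs of Theorems 2 and 3. A precedent for Theorem 1 is the work of Veli\v{c}kovi\'{c} \cite{V}, in which the saturation of the non-stationary ideal is destroyed over a model of a strong forcing axiom without adding $\omega_1$-sequences. Other borrowed ideas are credited where they occur.

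The reader should be familiar with $\omega_1$-trees, proper forcing, and generalized stationarity. From now on, \emph{subtree} means downwards closed subset. The \emph{forcing axiom} for a poset asserts that any $\omega_1$-many dense sets are met by a filter. The letter $\theta$ always denotes a sufficiently large regular cardinal.

\section{Open Sets}

In this section we fix our notation and introduce the regions from which subtrees will be chosen. We write $\h(t)$ for the height of a node $t$, and $t \res \gamma$ for the node of height $\gamma$ which is less than or equal to $t$. Two sets of nodes are \emph{totally incomparable} if no member of one is comparable with a member of the other. The following is a standard consequence of \cite{BMR} and the relation $\omega_1 \to (\omega_1,\omega)^2$.

\begin{fact}\label{bmr}
Every $\omega_1$-sequence of pairwise disjoint finite subsets of an Aronszajn tree has an infinite subsequence whose terms are pairwise totally incomparable.
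\end{fact}

Fix a normal special Aronszajn tree $T$ with underlying set $\omega_1$. In particular, distinct nodes on a limit level have distinct sets of predecessors, and $T$ is Aronszajn in every extension which preserves $\omega_1$. Let $T^*$ be the set of non-empty finite tuples of nodes of $T$ of equal height, where tuples of the same length are ordered coordinatewise. This is a tree with countable levels. For $O \subseteq T$, let $O^*$ be the set of members of $T^*$ whose entries all lie in $O$.

A subset of $T$ or of $T^*$ is \emph{stationary} if the set of heights of its members is stationary in $\omega_1$. We write $A \ns B$ if $A \setminus B$ is not stationary. Note that a non-stationary subtree is countable.

All elementary submodels are assumed to have $T$ as a member. For a countable such model $N$, let $\delta_N = N \cap \omega_1$. A member of $T$ or $T^*$ is in $N$ iff its height is less than $\delta_N$. We often use that a subset of $T$ or $T^*$ which belongs to $N$ and has a member of height $\delta_N$ is stationary. In particular, if $A \ns B$ are both in $N$, then all members of $A$ of height $\delta_N$ are in $B$.

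\begin{definition}
A set $O \subseteq T$ is \emph{open} if there are a club $C \subseteq \omega_1$ and a function $\nu : O \to \omega_1$ such that whenever $t \in O$ and $\h(t) \in C$, we have $\nu(t) < \h(t)$, and $t \res \gamma \in O$ for all $\gamma \in C$ with $\nu(t) < \gamma < \h(t)$.
\end{definition}

The set $T$ is open, and openness is upwards absolute between models with the same $\omega_1$.

\begin{lemma}\label{opensub}
Let $O$ be open and let $A \subseteq O^*$ be stationary. Then there is an uncountable subtree $W \ns O^*$ of $T^*$ such that each member of $W$ is strictly below a member of $A$. In particular, for any stationary open set $O$ there is an uncountable subtree $U \ns O$ of $T$, so $O$ meets club many levels.
\end{lemma}

\begin{proof}
Let $C$ and $\nu$ witness that $O$ is open. By pressing down, fix $\mu < \omega_1$ and a stationary $A' \subseteq A$ such that every $x \in A'$ has its height in $C$ and $\nu(t) \le \mu$ for all entries $t$ of $x$. Let $W$ be the set of strict predecessors of members of $A'$. Every member of $W$ with height in $C \setminus (\mu+1)$ is in $O^*$. For the last statement, use tuples of length one.
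\end{proof}

\begin{lemma}\label{openlevel}
Let $N \prec H(\omega_2)$ be countable, let $O \in N$ be open, and let $W \in N$ be a subtree of $T^*$.
\begin{enumerate}
\item If $W \cap O^*$ is stationary, then it has a member of height $\delta_N$.
\item If some $y \in O^*$ of height $\delta_N$ has all of its strict predecessors in $W$, then $W \cap O^*$ is stationary.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{opensub}, $W \cap O^*$ meets club many levels, and there is such a club in $N$. (2) The set $A$ of members of $O^*$ whose strict predecessors are all in $W$ belongs to $N$ and contains $y$. So it is stationary, and Lemma \ref{opensub} applies to it.
\end{proof}

\section{Good Models and Amalgamation}

We now describe how to add open sets inside all members of a given family of subsets of $T$. Throughout this section, $\cO$ is a family of subsets of $T$ and $\cW$ is a family of subtrees of $T^*$.

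\begin{definition}\label{good}
For countable $N \prec H(\omega_2)$, let $Z(N)$ be the set of nodes of $T$ of height $\delta_N$ which belong to every member of $\cO \cap N$. We say that $N$ is \emph{good} for $(\cO,\cW)$ if for every subtree $W \in N$ of $T^*$:
\begin{enumerate}
\item[(G1)] if $W \in \cW$, then $W \cap Z(N)^* \ne \emptyset$;
\item[(G2)] if some $y \in Z(N)^*$ has all of its strict predecessors in $W$, then $W \in \cW$.
\end{enumerate}
The pair $(\cO,\cW)$ is \emph{admissible} if the good models form a stationary subset of $[H(\omega_2)]^\omega$.
\end{definition}

For countable $M \prec H(\theta)$, we call $M$ good if $M \cap H(\omega_2)$ is good, and we write $Z(M)$ for $Z(M \cap H(\omega_2))$. The point of the definition is that all good models containing a subtree $W$ agree on whether $W$ meets $Z(N)^*$.

For $s \in W$, let $W[s]$ be the set of members of $W$ which are comparable with $s$.

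\begin{lemma}\label{prune}
Suppose that $(\cO,\cW)$ is admissible and $W \in \cW$. Then $W$ has an uncountable subtree $W^+$ such that $W^+[s] \in \cW$ for all $s \in W^+$.
\end{lemma}

\begin{proof}
For a subtree $W$, let $W^+ = \{ s \in W : W[s] \in \cW \}$. We claim that for all $W \in \cW$, $W$ is uncountable, every subtree containing $W$ is in $\cW$, and $W^+$ is a subtree which is in $\cW$. Fix a good $M \prec H(\theta)$ with $\cW \in M$. By elementarity, it is enough to prove each assertion for subtrees in $M$. By (G1), fix $y \in W \cap Z(M)^*$. Then $W$ is uncountable since $\h(y) = \delta_M$, and the second assertion follows from (G2). The second assertion implies that $W^+$ is a subtree. If $s < y$, then $y \in W[s]$, so $s \in W^+$ by (G2). Applying (G2) once more, $W^+ \in \cW$.

So $W^+$ is uncountable, and for $s \in W^+$ we have $W^+[s] = (W[s])^+ \in \cW$.
\end{proof}

The next forcing uses models as side conditions in the style of Todor\v{c}evi\'{c} \cite{Tpartition}. The intervals serve to make the generic set of heights closed, as in Baumgartner's forcing for adding a club \cite{Bpfa}.

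\begin{definition}\label{Rdef}
Let $\R = \R(\cO,\cW)$ consist of all quadruples $r = (a_r,c_r,\nu_r,I_r)$ such that:
\begin{enumerate}
\item $a_r$ is a finite $\in$-chain of good models $N \prec H(\omega_2)$;
\item $c_r$ and $\nu_r$ are functions on the same finite subset of $\bigcup \{ Z(N) : N \in a_r \}$, with $c_r(t) < 2$ and $\nu_r(t) < \h(t)$;
\item if $t \in \dom(c_r)$, $N \in a_r$, and $\nu_r(t) < \delta_N < \h(t)$, then $t \res \delta_N \in \dom(c_r)$, $c_r(t \res \delta_N) = c_r(t)$, and $\nu_r(t \res \delta_N) = \nu_r(t)$;
\item $I_r$ is a finite set of intervals $(\alpha,\beta]$, where $\alpha < \beta < \omega_1$, none of which contains $\delta_N$ for any $N \in a_r$.
\end{enumerate}
The order is reverse inclusion in each coordinate.
\end{definition}

If $N \in a_r$, let $r \cap N$ be obtained by intersecting each coordinate of $r$ with $N$. This is a condition which belongs to $N$, and $r \le r \cap N$.

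\begin{lemma}\label{addmodel}
Suppose that $N$ is good, $r \in \R \cap N$, $m \subseteq Z(N)$ is finite, and $i < 2$. Then there is $r' \le r$ such that $N \in a_{r'}$ and $c_{r'}(t) = i$ for all $t \in m$.
\end{lemma}

\begin{proof}
Add $N$ to $a_r$. Give each $t \in m$ the color $i$, and let $\nu_{r'}(t) < \delta_N$ be greater than $\delta_{N'}$ for all $N' \in a_r$.
\end{proof}

\begin{definition}
A set $D \subseteq \R$ is \emph{broad over $r_0$} if for every $z \in H(\omega_2)$ there are $r \in D$ and $N \in a_r$ such that $z \in N$ and $r \cap N = r_0$.
\end{definition}

\begin{proposition}[Amalgamation]\label{amalg}
Suppose that $(\cO,\cW)$ is admissible and $D$ is broad over $r_0$. Then there is $z \in H(\omega_2)$ such that whenever $r \in \R$, $z \in N \in a_r$, and $r \cap N = r_0$, the condition $r$ is compatible with a member of $D \cap N$.
\end{proposition}

\begin{proof}
For $\gamma < \omega_1$ and $s \in T^*$, call $r' \in D$ a \emph{$(\gamma,s)$-witness} if $r' \le r_0$ and for every $N' \in a_{r'} \setminus a_{r_0}$,
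$$
\gamma < \delta_{N'} \le \h(s) \quad \text{and} \quad s \res \delta_{N'} \in (Z(N') \setminus \dom(c_{r'}))^*.
$$
Let $W_\gamma$ be the set of $s$ for which there is no $(\gamma,s)$-witness. This is a subtree of $T^*$.

\underline{Claim:} $W_\gamma \notin \cW$.

\emph{Proof.} Suppose otherwise, and fix $W^+ \subseteq W_\gamma$ as in Lemma \ref{prune}. Since $D$ is broad, there are $r' \in D$ and $N_0 \in a_{r'}$ such that $\gamma, W^+ \in N_0$ and $r' \cap N_0 = r_0$. List $a_{r'} \setminus a_{r_0}$ as $N_0 \in \cdots \in N_k$. By Fact \ref{bmr} and elementarity, there are infinitely many members of $W^+ \cap N_0$ whose sets of entries are pairwise totally incomparable. A node of $T$ lies above entries of at most one of them. So we can fix $s_0 \in W^+ \cap N_0$ with no entry below a member of $\dom(c_{r'})$.

Given $i \le k$ and $s_i \in W^+ \cap N_i$, the subtree $W^+[s_i]$ is in $\cW \cap N_i$. By (G1), choose $s_{i+1} \in W^+[s_i] \cap Z(N_i)^*$. Then $s_i < s_{i+1}$, and $s_{i+1} \in N_{i+1}$ if $i < k$. Now $r'$ is a $(\gamma,s_{k+1})$-witness, although $s_{k+1} \in W_\gamma$. This contradiction proves the claim.

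Let $z$ consist of the sequence $\langle W_\gamma : \gamma < \omega_1 \rangle$, a function which chooses a $(\gamma,s)$-witness whenever there is one, and some member of $D$ extending $r_0$. Let $r$ and $N$ be as in the statement, let $\delta = \delta_N$, and let $m$ be the set of nodes of height $\delta$ in $\dom(c_r)$.

If $m$ is empty, let $r'$ be any member of $D \cap N$ extending $r_0$. Otherwise, let $x \in Z(N)^*$ list $m$. Fix $\gamma < \delta$ such that $\nu_r(t) < \gamma$ for all $t \in m$ and $t \mapsto t \res \gamma$ is injective on $m$. By the claim and (G2), some $s < x$ is not in $W_\gamma$. As $s \in N$, there is a $(\gamma,s)$-witness $r' \in N$.

Call the members of $a_{r'} \setminus a_{r_0}$ \emph{new}. Form $r''$ by taking the coordinatewise union of $r$ and $r'$ and then setting
$$
c_{r''}(t \res \delta_{N'}) = c_r(t), \qquad \nu_{r''}(t \res \delta_{N'}) = \nu_r(t)
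$$
for all $t \in m$ and all new $N'$. We check Definition \ref{Rdef}. Clause (1) holds because $a_r \cap N \subseteq a_{r'} \subseteq N$. The added nodes $t \res \delta_{N'}$ are pairwise distinct, lie in $Z(N')$, and are outside of $\dom(c_{r'})$, which contains $\dom(c_r) \cap N$. Also $\nu_r(t) < \delta_{N'}$. So (2) holds.

Clause (3) holds for nodes in $\dom(c_{r'})$ because $r'$ is a condition. For $t \in m$ and for the added nodes below $t$, the required restrictions are provided by $r$ at models in $a_{r_0}$ and by the construction at new models. For $t \in \dom(c_r)$ of height greater than $\delta$, only a new model $N'$ needs attention. If $\nu_r(t) < \delta_{N'}$, then $t \res \delta$ is in $m$ and has the same values as $t$, so we are in the previous case. Finally, (4) holds because the intervals of $r'$ lie below $\delta$, and each interval of $r$ either belongs to $I_{r_0}$ or lies above $\delta$. So $r''$ is a common extension of $r$ and $r'$.
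\end{proof}

\begin{corollary}\label{generic}
Suppose that $(\cO,\cW)$ is admissible.
\begin{enumerate}
\item Let $M \prec H(\theta)$ be countable with $\cO, \cW \in M$, and suppose that $N = M \cap H(\omega_2)$ is in $a_r$. Then every $D \in M$ with $r \in D \subseteq \R$ is broad over $r \cap N$, and $r$ is $(M,\R)$-generic.
\item If $D_0$ and $D_1$ are broad over the same condition, then some member of $D_0$ is compatible with some member of $D_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The pair $r, N$ satisfies the definition of broadness for all $z \in N$, so $D$ is broad over $r \cap N$ by elementarity. Now let $D \in M$ be dense. Any extension of $r$ has a further extension $r_1 \in D$. Then $D$ is broad over $r_1 \cap N$, and $M$ contains a set $z$ as in Proposition \ref{amalg}. So $r_1$ is compatible with a member of $D \cap M$.

(2) Apply the broadness of $D_1$ to the set $z$ which Proposition \ref{amalg} gives for $D_0$.
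\end{proof}

For a generic filter $H$ on $\R$ and $i < 2$, let $O^i = \{ t : \exists r \in H \ c_r(t) = i \}$.

\begin{proposition}\label{Rmain}
Suppose that $(\cO,\cW)$ is admissible. Then $\R$ has the $\omega_1$-covering property, and so preserves $\omega_1$. It forces that $O^0$ and $O^1$ are disjoint open sets and that $O^i \setminus O$ is countable for all $O \in \cO$ and $i < 2$. If $T^* \in \cW$, it also forces that $O^0$ and $O^1$ are stationary.
\end{proposition}

\begin{proof}
Any condition $r$ and any name belong to a good $M \prec H(\theta)$ containing $\cO$ and $\cW$. By Lemma \ref{addmodel} and Corollary \ref{generic}, $r$ has an $(M,\R)$-generic extension. So every countable set of ordinals in the extension is covered by a countable set of the ground model. If $T^* \in \cW$, then $Z(M) \ne \emptyset$, and the generic condition can be chosen to put a node of height $\delta_M$ into $O^i$. This gives the last statement.

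Let $C = \{ \delta_N : \exists r \in H \ N \in a_r \}$. By Lemma \ref{addmodel}, $C$ is unbounded. If a limit ordinal $\gamma$ is not equal to $\delta_N$ for any $N \in a_r$, then we can add some interval $(\alpha,\gamma]$ to $I_r$. So $C$ is closed. By Definition \ref{Rdef}(3), $C$ and $\bigcup \{ \nu_r : r \in H \}$ witness that both sets are open. Each $O \in \cO$ belongs to some model $N$ of the generic chain, and hence to all later ones. So all nodes of $O^i$ of height at least $\delta_N$ are in $O$.
\end{proof}

\section{The Forcing Poset}

In this section and the next we assume $\MM$. We define the forcing of Theorem 1 and isolate a property of forcings which produces good models.

\begin{definition}
Let $\p$ consist of all pairs $p = (O_p,\cA_p)$ such that:
\begin{enumerate}
\item $O_p$ is a stationary open subset of $T$;
\item $\cA_p$ is a family of at most $\omega_1$-many subsets of $T^*$;
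\item $A \cap O_p^*$ is stationary for all $A \in \cA_p$.
\end{enumerate}
Let $q \le p$ if $O_q \ns O_p$ and $\cA_p \subseteq \cA_q$.
\end{definition}

Note that $\p \subseteq H(\omega_2)$. Since $\MM$ implies $2^{\omega_1} = \omega_2$ \cite{FMS}, $\p$ has size $\omega_2$.

A \emph{labelled forcing} is a poset $\q$ together with an order preserving map $\pi : \q \to \p$. For $u \in \q$ we write $(O_u,\cA_u)$ for $\pi(u)$. We consider $\p$ to be labelled by the identity.

\begin{definition}
Let $\q$ be a labelled forcing and let $u \in \q$.
\begin{itemize}
\item A \emph{$u$-test} is a family $\cA$ such that $(O_u,\cA) \in \p$.
\item A set $Y$ of extensions of $u$ is \emph{large below $u$} if for every $u$-test $\cA$ there is $v \in Y$ with $\cA \subseteq \cA_v$. Otherwise $Y$ is \emph{small}, and a test for which there is no such $v$ is said to \emph{refute} $Y$.
\item A \emph{large tree with root $u$} is a non-empty set $\Sigma$ of finite sequences from $\q$ with first term $u$, closed under non-empty initial segments, such that for all $\sigma \in \Sigma$ the set $\{ v : \sigma^\frown v \in \Sigma \}$ is large below the last term of $\sigma$.
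\end{itemize}
We say that $\q$ is \emph{full} if for all $u \in \q$:
\begin{enumerate}
\item[(L)] the set of all extensions of $u$ is large below $u$;
\item[(F)] for every large tree $\Sigma$ with root $u$, some $u^* \le u$ forces that $\Sigma$ has an infinite branch whose terms are all in the generic filter.
\end{enumerate}
\end{definition}

A union of $\omega_1$-many $u$-tests is a $u$-test. Hence a union of $\omega_1$-many small sets is small. If (L) holds, then the extensions of $u$ in any given dense set form a large set.

For countable $N \prec H(\theta)$ with $\q \in N$ and for $v \in \q$, let $N(v)$ be the set of all $f(v)$, where $f \in N$ is a function with domain $\q$. By the Tarski--Vaught test, $N \cup \{ v \} \subseteq N(v) \prec H(\theta)$. The next lemma adapts the argument of \cite{FMS} that stationary reflection makes stationary set preserving forcings semiproper.

\begin{lemma}[End-Extension]\label{endext}
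Let $\q$ be a labelled forcing and let $Y$ be large below $u$. Let $N \prec H(\theta)$ be countable with $\q, \pi, u, Y \in N$, and let $x \in O_u^*$ have height $\delta_N$. Then
$$
\{ v \in Y : \delta_{N(v)} = \delta_N \ \text{and} \ x \in O_v^* \}
$$
is large below $u$.
\end{lemma}

\begin{proof}
Fix a regular $\chi \in N$, small compared to $\theta$, such that $H(\chi)$ contains $T$ and all functions from $\q$ to $\omega_1$. For countable $X \prec H(\chi)$ and $y \in T^*$, let $Y(X,y)$ be the set of $v \in Y$ such that $y \in O_v^*$ and $f(v) < \delta_X$ for all $f : \q \to \omega_1$ in $X$. Let $\mathcal X$ be the set of $X$ such that $Y(X,y)$ is small for some $y \in O_u^*$ of height $\delta_X$. Suppose that the lemma fails. Then $N \cap H(\chi) \in \mathcal X \in N$, so $\mathcal X$ is stationary.

By the stationary reflection which follows from Martin's Maximum \cite{FMS}, there is a continuous increasing chain $\langle X_\xi : \xi < \omega_1 \rangle$ of countable subsets of $H(\chi)$ such that
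$$
E = \{ \xi < \omega_1 : X_\xi \in \mathcal X \ \text{and} \ X_\xi \cap \omega_1 = \xi \}
$$
is stationary. For $\xi \in E$, fix $y_\xi \in O_u^*$ of height $\xi$ and a $u$-test $\cA_\xi$ which refutes $Y(X_\xi,y_\xi)$. Let $A = \{ y_\xi : \xi \in E \}$. Then $\{ A \} \cup \bigcup_{\xi \in E} \cA_\xi$ is a $u$-test, so it is contained in $\cA_v$ for some $v \in Y$. In particular, $A \cap O_v^*$ is stationary. For club many $\xi$ we have $f(v) < \xi$ for all $f : \q \to \omega_1$ in $X_\xi$. So $v \in Y(X_\xi,y_\xi)$ for some $\xi \in E$, contrary to the choice of $\cA_\xi$.
\end{proof}

For a generic filter $G$ on a labelled forcing, let $\cO_G = \{ O_v : v \in G \}$. Let $\cW_G$ be the set of subtrees of $T^*$ in $V[G]$ which contain a subtree belonging to $\bigcup \{ \cA_v : v \in G \}$. The treatment of new subtrees in the next proof is suggested by Baumgartner's proof that $\sigma$-closed forcing adds no uncountable subtree which does not contain an old one \cite{Bbases}.

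\begin{proposition}[Fusion]\label{fusion}
Let $\q$ be full, let $N \prec H(\theta)$ be countable with $\q, \pi, u \in N$, and let $x \in O_u^*$ have height $\delta = \delta_N$. Then there is $u^* \le u$ such that for every generic filter $G$ containing $u^*$, in $V[G]$ there is a countable $M \prec H(\theta)$ satisfying:
\begin{itemize}
\item $N[G] \subseteq M$ and $M \cap \omega_1^V = \delta$;
\item $M$ is good for $(\cO_G,\cW_G)$ and $x \in Z(M)^*$.
\end{itemize}
Consequently, $\q$ preserves $\omega_1$ and forces that $(\cO_G,\cW_G)$ is admissible.
\end{proposition}

\begin{proof}
We build a large tree $\Sigma$ with root $u$. To each $\sigma \in \Sigma$, with last term $u_\sigma$, we attach a countable $N_\sigma \prec H(\theta)$ with $u_\sigma \in N_\sigma$ and $\delta_{N_\sigma} = \delta$, and a finite set $m_\sigma \subseteq O_{u_\sigma} \cap T_\delta$. At the root these are $N$ and the set of entries of $x$. At $\sigma$ we will choose a set $Y \in N_\sigma$ which is large below $u_\sigma$ and a finite set $m$ with $m_\sigma \subseteq m \subseteq O_{u_\sigma} \cap T_\delta$. We then put $\sigma^\frown v$ into $\Sigma$ iff
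$$
v \in Y, \qquad \delta_{N_\sigma(v)} = \delta, \qquad m \subseteq O_v,
$$
and we attach $N_\sigma(v)$ and $m$ to it. By Lemma \ref{endext}, the result is a large tree.

The choice of $Y$ and $m$ is determined by a \emph{task} of one of the following kinds. Unless stated otherwise, $Y$ is the set of all extensions of $u_\sigma$ and $m = m_\sigma$.
\begin{enumerate}
\item[(a)] \emph{A dense open set $D \in N_\sigma$.} Let $Y$ be the set of extensions of $u_\sigma$ in $D$.
\item[(b)] \emph{A subtree $W \in N_\sigma$ of $T^*$.} If $W \cap O_{u_\sigma}^*$ is stationary, then it has a member of height $\delta$ by Lemma \ref{openlevel}(1). Add the entries of such a member to $m_\sigma$.
\item[(c)] \emph{A name $\dot W \in N_\sigma$ for a subtree of $T^*$, together with some $y \in T^*$ of height $\delta$.} For $s \in T^*$ let $Y_s = \{ v \le u_\sigma : v \Vdash s \notin \dot W \}$. Then $W' = \{ s : Y_s \ \text{is small} \}$ is a subtree which belongs to $N_\sigma$. If some $s < y$ is not in $W'$, let $Y = Y_s$. Suppose instead that all $s < y$ are in $W'$ and that $y \in O_{u_\sigma}^*$. Then $W' \cap O_{u_\sigma}^*$ is stationary by Lemma \ref{openlevel}(2). So there is a $u_\sigma$-test $\cA \in N_\sigma$ which has $W'$ as a member and refutes $Y_s$ for all $s \in W'$. Let $Y = \{ v \le u_\sigma : \cA \subseteq \cA_v \}$, which is large by (L). No extension of a member of $Y$ is in $Y_s$ for any $s \in W'$. So every member of $Y$ forces that $W' \subseteq \dot W$, and hence that $\dot W \in \cW_G$.
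\end{enumerate}
Each $N_\sigma$ gives rise to countably many tasks, and the models increase along branches. Fix a surjection $k \mapsto (i,j)$ of $\omega$ onto $\omega \times \omega$ with $i \le k$. At a node on level $k$, perform the $j$-th task of its initial segment on level $i$. Then along any infinite branch, in any extension, all tasks of all of its models are performed.

Let $u^*$ be given by (F), and let $G$ be generic with $u^* \in G$. In $V[G]$, fix a branch $\langle u_k : k < \omega \rangle$ of $\Sigma$ contained in $G$, with attached objects $N_k$ and $m_k$. Let $M = \bigcup_k N_k[G]$. As the union of an elementary chain, $M \prec H(\theta)^{V[G]}$. It contains $G$, $\cO_G$, and $\cW_G$. By (a), every dense open set in $\bigcup_k N_k$ contains some $u_l$. Applying this to the dense sets which decide names, we get that $M \cap B \subseteq \bigcup_k N_k$ for every $B \in N$. In particular, $M \cap \omega_1^V = \delta$, and so $\omega_1^V$ is uncountable in $V[G]$.

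Any member of $\cO_G \cap M$ is of the form $O_v$ for some $v \in G \cap M$. By (a), for large enough $l$ we have $v \in N_l$ and $u_l \le v$, and hence $O_{u_l} \cap T_\delta \subseteq O_v$. Thus $Z(M)$ is the intersection of the decreasing sequence of sets $O_{u_k} \cap T_\delta$. Since the sets $m_k$ increase, they are all contained in $Z(M)$. In particular, $x \in Z(M)^*$.

For (G1), let $W \in \cW_G \cap M$. By elementarity, there are $v \in G$ and a subtree $W_0 \in \cA_v \cap M$ with $W_0 \subseteq W$. Then $W_0 \in \bigcup_k N_k$, so it is treated as a task of kind (b) at some level $l$. As $v$ and $u_l$ have a common extension, $W_0 \cap O_{u_l}^*$ is stationary in $V$. So $W_0$ meets $m_{l+1}^*$, which is a subset of $Z(M)^*$.

For (G2), let $W \in M$ be a subtree containing all strict predecessors of some $y \in Z(M)^*$. Fix a name $\dot W \in \bigcup_k N_k$ for $W$, and let $l$ be a level at which $(\dot W,y)$ is treated. Since $u_{l+1} \in G$, the first alternative of (c) did not occur. Since $y \in O_{u_l}^*$, the second one did. So $W \in \cW_G$.

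For the final statement, any $u \in \q$ and any name for a club subset of $[H(\omega_2)]^\omega$ belong to some $N$ as above, and a suitable $x$ exists by Lemma \ref{openlevel}(1). Then $u^*$ forces that $\omega_1$ is preserved and that the good model $M \cap H(\omega_2)$ is in the club.
\end{proof}

\section{The Forcing Poset is Distributive}

We use $\MM$ in the following standard form, which is obtained from the usual one by the argument of \cite[proof of Theorem 2.53]{Woodin}. Suppose that $\B$ preserves stationary subsets of $\omega_1$, $b \in \B$, and $z \in H(\theta)$. Then there are $X \prec H(\theta)$ of size $\omega_1$ with $\omega_1 \cup \{ \B, b, z \} \subseteq X$ and a filter $K$ on $\B \cap X$ with $b \in K$, such that $K$ meets every dense subset of $\B$ which belongs to $X$, and $K$ interprets every name in $X$ for a stationary subset of $\omega_1$ as a stationary set.

\begin{proposition}[Lower Bounds]\label{lower}
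Let $\q$ be full, let $\dot \R$ name $\R(\cO_G,\cW_G)$, let $\dot \s$ be a $\q * \dot \R$-name for a proper forcing, and let $\B = \q * \dot \R * \dot \s$. Let $u \in \q$, and let $\omega_1$-many dense subsets of $\B$ be given. Then there are a directed set $K \subseteq \B$ and $q_0, q_1 \in \p$ such that:
\begin{itemize}
\item $K$ contains $(u,1,1)$ and meets the given dense sets;
\item $q_0, q_1 \le \pi(w)$ whenever $w$ is the first coordinate of a member of $K$;
\item $O_{q_0} \cap O_{q_1} = \emptyset$.
\end{itemize}
\end{proposition}

\begin{proof}
By Propositions \ref{fusion} and \ref{Rmain}, $\B$ preserves $\omega_1$.

\underline{Claim:} Suppose that $w \in \q$, $A \subseteq T^*$, and $A \cap O_{w'}^*$ is stationary for all $w' \le w$. Then $(w,1,1)$ forces that $A \cap (O^i)^*$ is stationary for each $i < 2$.

\emph{Proof.} Since $\dot \s$ is proper, it suffices to prove this for $\q * \dot \R$. Let $(w',\dot r)$ be a condition with $w' \le w$, and let $\dot C$ name a club subset of $\omega_1$. Choose a countable $N \prec H(\theta)$ containing all of these objects such that some $x \in A \cap O_{w'}^*$ has height $\delta_N$. Take $u^* \le w'$, $G$, and $M$ as in Proposition \ref{fusion}. Then $\dot r^G \in M$. By Lemma \ref{addmodel} and Corollary \ref{generic}, $\dot r^G$ has an $(M,\R)$-generic extension forcing that $x \in (O^i)^*$. This extension forces that $\h(x) = \delta_M \in \dot C$, which proves the claim.

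The claim applies to each $A \in \cA_w$. By Lemma \ref{opensub}, it also applies to any $w$ and the set of all members of $T^*$ with height in a given stationary set. So $\B$ preserves stationary subsets of $\omega_1$.

Fix $X$ and $K$ as above, with $(u,1,1) \in K$ and with all of the given objects in $X$. Let $g$ be the set of first coordinates of members of $K$. The image $\bar K$ of $K$ is generic over the transitive collapse $\bar X$ of $X$, and the collapsing map fixes every member of $X \cap H(\omega_2)$. By Proposition \ref{Rmain}, in $\bar X[\bar K]$ we have disjoint open sets $O^0$ and $O^1$ such that $O^i \setminus O_w$ is countable for all $w \in g$. These properties remain true in $V$.

If $w \in g$ and $A \in \cA_w \cup \{ T^* \}$, then $A \in X$. By the claim and the choice of $K$, the set $A \cap (O^i)^*$ is stationary in $V$. Hence $q_i = (O^i,\bigcup_{w \in g} \cA_w)$ is a condition, and $q_0$ and $q_1$ are as required.
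\end{proof}

We would like to apply this proposition to $\p$. To see that $\p$ satisfies (F), we first apply it to another forcing.

\begin{lemma}\label{namba}
Every large tree in $\p$ has an infinite branch whose terms have a common lower bound in $\p$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a large tree in $\p$, and write $p_\sigma$ for the last term of $\sigma \in \Sigma$. For $\Lambda \subseteq \Sigma$, call $\sigma \in \Lambda$ \emph{rich in $\Lambda$} if $\{ p_\tau : \sigma \subsetneq \tau \in \Lambda \}$ is large below $p_\sigma$. Let $\q$ consist of the pairs $(\sigma,\Lambda)$ such that $\Lambda \subseteq \Sigma$ is closed under non-empty initial segments, $\sigma$ is rich in $\Lambda$, and every member of $\Lambda$ is comparable with $\sigma$ and has an extension which is rich in $\Lambda$. We call $\sigma$ the \emph{stem}. Let $(\tau,\Lambda') \le (\sigma,\Lambda)$ if $\sigma \subseteq \tau$ and $\Lambda' \subseteq \Lambda$, and let $\pi(\sigma,\Lambda) = p_\sigma$.

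The tree $\Sigma$ with its least node as stem is a condition. If $(\sigma,\Lambda) \in \q$ and $\tau \supseteq \sigma$ is rich in $\Lambda$, then $(\tau,\Lambda[\tau]) \le (\sigma,\Lambda)$, where $\Lambda[\tau]$ is the set of members of $\Lambda$ comparable with $\tau$. It follows that $\q$ satisfies (L), and that for each $n$ the conditions with a stem of length at least $n$ are dense.

To verify (F), let $\Gamma$ be a large tree in $\q$. For $\rho \in \Gamma$, let $v_\rho = (\sigma_\rho,\Lambda_\rho)$ be its last term. The extensions of $v_\rho$ with stem $\sigma_\rho$ form a small set, since there are more than $\omega_1$-many sets $A$ for which $\{ A \}$ is a $v_\rho$-test. So for some $n_\rho > |\sigma_\rho|$, the set of $v$ such that $\rho^\frown v \in \Gamma$ and the stem of $v$ has length $n_\rho$ is large. It remains large if we keep only one $v$ with each stem. Thinning out $\Gamma$ in this way from the root upwards, we may assume that $\rho \mapsto \sigma_\rho$ preserves both proper extension and incomparability.

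Let $\Lambda^*$ be the set of non-empty initial segments of the stems $\sigma_\rho$ for $\rho \in \Gamma$. Each $\sigma_\rho$ is rich in $\Lambda^*$, and $\Lambda^*[\sigma_\rho] \subseteq \Lambda_\rho$. So $\Lambda^*$, together with the stem of the root of $\Gamma$, is a condition $u^*$ extending that root. Moreover, if $(\tau,\Lambda) \le u^*$ and $\sigma_\rho \subseteq \tau$, then $(\tau,\Lambda) \le v_\rho$. If in addition $|\tau| \ge n_\rho$, then $\tau$ extends $\sigma_{\rho'}$ for some immediate successor $\rho'$ of $\rho$. Hence for any generic filter containing $u^*$, the nodes $\rho$ such that $\sigma_\rho$ is an initial segment of the stem of a member of the filter form an infinite branch of $\Gamma$ whose terms are in the filter. So $\q$ is full.

Apply Proposition \ref{lower} to $\q$, with $\dot \s$ trivial and with the dense sets which lengthen the stem. The stems of the first coordinates of members of $K$ are pairwise comparable and have unbounded lengths. Their union is a branch of $\Sigma$ with lower bound $q_0$.
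\end{proof}

\begin{thm}\label{main}
The forcing $\p$ is full, adds no new $\omega_1$-sequences of ordinals, and forces that $T$ is not saturated.
\end{thm}

\begin{proof}
Property (L) holds because $(O_p,\cA_p \cup \cA) \le p$ for every $p$-test $\cA$, and (F) holds by Lemma \ref{namba}. So by Proposition \ref{lower}, for any $p \in \p$ and any $\omega_1$-many dense open subsets of $\p$, there are $q_0, q_1 \le p$ which lie in all of these sets and satisfy $O_{q_0} \cap O_{q_1} = \emptyset$. In particular, $\p$ adds no $\omega_1$-sequences, and so it preserves $\omega_1$ and $\omega_2$. Applying Lemma \ref{opensub} to $O_{q_1}$, we also see that densely many $q$ below any given $p$ have the following property: there is an uncountable subtree $U$ of $T$ with $U \ns O_p \setminus O_q$.

Let $G$ be generic. By distributivity, every subset of $G$ of size at most $\omega_1$ has a lower bound in $G$. So in $V[G]$ we can recursively choose a descending sequence $\langle p_\alpha : \alpha < \omega_2 \rangle$ in $G$ and uncountable subtrees $U_\alpha \ns O_{p_\alpha} \setminus O_{p_{\alpha+1}}$. If $\alpha < \beta$, then $U_\beta \ns O_{p_{\alpha+1}}$. So the subtree $U_\alpha \cap U_\beta$ is non-stationary, and therefore countable.
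\end{proof}

\section{Making the Subtrees Strongly Almost Disjoint}

We now show that under $\BPFA$, the non-saturation of $T$ implies the strong non-saturation of all Aronszajn trees. The first step is a version for trees of Baumgartner's method of thinning out almost disjoint families \cite{Bad}. For a set $x$ of nodes, $\dn x$ denotes its downward closure.

\begin{proposition}\label{thin}
Assume $\MA$. Then every non-saturated Aronszajn tree $S$ is strongly non-saturated.
\end{proposition}

\begin{proof}
Let $\langle U_\alpha : \alpha < \omega_2 \rangle$ be almost disjoint uncountable subtrees of $S$. After removing the nodes with only countably many successors in $U_\alpha$, we may assume that each node of $U_\alpha$ has successors in $U_\alpha$ on all higher levels. We recursively choose uncountable subtrees $W_\alpha \subseteq U_\alpha$ such that for all $\beta < \alpha$, $W_\alpha \cap W_\beta$ is contained in the downward closure of a finite set. This suffices.

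At stage $\alpha$, consider the pairs $(x,a)$ such that $x \subseteq U_\alpha$ is finite and non-empty, $a \subseteq \alpha$ is finite, and no maximal node of $x$ is in $\bigcup_{\beta \in a} W_\beta$. Let $(x',a') \le (x,a)$ if $x \subseteq x'$, $a \subseteq a'$, and $\dn x' \cap W_\beta \subseteq \dn x$ for all $\beta \in a$. We can extend any condition by placing arbitrarily high nodes of $U_\alpha$ above the maximal nodes of $x$. Since $U_\alpha \cap W_\beta$ is countable, we can then add any given $\beta < \alpha$ to $a$. So if this poset is c.c.c., then a filter meeting $\omega_1$-many dense sets gives $W_\alpha$ as the union of its sets $\dn x$.

Let $\langle (x_\xi,a_\xi) : \xi < \omega_1 \rangle$ be conditions. We may assume that each $x_\xi$ has size $n$ and that the sets $a_\xi$ form a $\Delta$-system with root $a$. For each $\delta < \omega_1$, there are only countably many possibilities for the set
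$$
\{ t \res \min(\delta,\h(t)) : t \in x_\xi \}.
$$
So we can choose pairwise disjoint sets $J_\delta \subseteq \omega_1$ of size $n+1$ such that this set has the same value $y_\delta$ for all $\xi \in J_\delta$. Let $K_\delta = \dn y_\delta$. Let $B_\delta$ be the set of minimal nodes of $S \setminus K_\delta$ which lie in $W_\beta$ for at least two $\beta \in \bigcup_{\xi \in J_\delta} a_\xi$. As $B_\delta$ is an antichain, it is finite by the inductive hypothesis.

By pressing down, there are $\gamma < \omega_1$ and uncountably many $\delta > \gamma$ such that $y_\delta \cup B_\delta$ has no node with height in $(\gamma,\delta)$. We may assume that $U_\alpha \cap W_\beta$ lies below level $\gamma$ for all $\beta \in a$, and that for these $\delta$ the sets $K_\delta$ agree on all levels up to and including $\gamma$. Let $e_\delta = (y_\delta \cup B_\delta) \cap S_\delta$. By Fact \ref{bmr}, fix two of these ordinals $\delta < \delta'$ such that $e_\delta$ and $e_{\delta'}$ are totally incomparable.

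Every node of $K_{\delta'}$ of height $\delta$ is below a node of $e_{\delta'}$, so it is not in $e_\delta$. In particular, $K_\delta$ and $K_{\delta'}$ are disjoint on level $\delta$. Let $F$ and $F'$ be the sets of minimal nodes of $K_\delta \setminus K_{\delta'}$ and of $K_{\delta'} \setminus K_\delta$, respectively. Each has at most $n$ members, and their heights lie in $(\gamma,\delta]$. It follows that $F \cap B_{\delta'} = \emptyset$ and $F' \cap B_\delta = \emptyset$.

Each node of $F$ is minimal in $S \setminus K_{\delta'}$. So it lies in $W_\beta$ for at most one $\beta \in \bigcup_{\eta \in J_{\delta'}} a_\eta$, and such a $\beta$ is not in the root. Since $|J_{\delta'}| > n$, there is $\eta \in J_{\delta'}$ such that $F \cap W_\beta = \emptyset$ for all $\beta \in a_\eta$. In the same way, there is $\xi \in J_\delta$ such that $F' \cap W_\beta = \emptyset$ for all $\beta \in a_\xi$.

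Every node of $\dn x_\xi \setminus \dn x_\eta$ is equal to or above a node of $F$, and so it is not in $W_\beta$ for any $\beta \in a_\eta$. Symmetrically, $\dn x_\eta \setminus \dn x_\xi$ misses $W_\beta$ for all $\beta \in a_\xi$. A maximal node of $x_\xi \cup x_\eta$ which lies in both downward closures is maximal in both $x_\xi$ and $x_\eta$. Hence $(x_\xi \cup x_\eta, a_\xi \cup a_\eta)$ is a condition extending $(x_\xi,a_\xi)$ and $(x_\eta,a_\eta)$.
\end{proof}

\begin{corollary}\label{all}
Assume that $\BPFA$ holds and $T$ is not saturated. Then every Aronszajn tree is strongly non-saturated.
\end{corollary}

\begin{proof}
By Proposition \ref{thin}, it suffices to show that an arbitrary Aronszajn tree $S$ is not saturated. Passing to a subtree, we may assume that each node of $S$ has successors on all higher levels. Let $S'$ consist of the sets $\hat s = \{ t \in S : t < s \}$ for $s \in S$, ordered by inclusion. Then $S'$ is an Aronszajn tree whose restriction to a suitable club of levels is normal. Any two normal Aronszajn trees can be made isomorphic on a club of levels by a proper forcing \cite{AS}. So by $\BPFA$, there are a club $C$ and an isomorphism $f : T \res C \to S' \res C$.

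For an uncountable subtree $U$ of $T$, the set $\tilde U = \bigcup \{ f(t) : t \in U, \ \h(t) \in C \}$ is an uncountable subtree of $S$. If $s \in \tilde U$ has height in $C$, then $f^{-1}(\hat s) \in U$. So $U \mapsto \tilde U$ preserves almost disjointness.
\end{proof}

\section{Forcing Axioms in the Generic Extension}

In this section we finish the proof of Theorem 1. Assume $\MM$, let $G$ be generic for $\p$, and let $\R = \R(\cO_G,\cW_G)$.

\begin{lemma}\label{fa}
In $V[G]$, the forcing axiom holds for $\R * \dot \s$ whenever $\dot \s$ is an $\R$-name for a proper forcing.
\end{lemma}

\begin{proof}
In $V$, fix a $\p * \dot \R$-name $\dot \s$ for a proper forcing. Suppose that $p$ forces that $\dot D_\xi$ is dense in $\dot \R * \dot \s$ for each $\xi < \omega_1$. Apply Proposition \ref{lower} to $p$ and the dense sets of those $(w,\dot e) \in \p * (\dot \R * \dot \s)$ such that $w$ is incompatible with $p$ or forces $\dot e \in \dot D_\xi$. Then $q_0 \le p$ forces that the conditions $\dot e$, for $(w,\dot e) \in K$, form a directed set meeting every $\dot D_\xi$.
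\end{proof}

Corollary \ref{generic} is a form of the Y-properness of Chodounsk\'{y} and Zapletal \cite{CZ}, and the next proof follows their arguments.

\begin{lemma}\label{preserve}
In $V[G]$, the forcing $\R$ has the $\omega_1$-approximation property. Moreover, an open graph on a separable metric space which is not countably chromatic remains so after forcing with $\R$.
\end{lemma}

\begin{proof}
We regard $V[G]$ as the ground model. In both parts, $M \prec H(\theta)$ is a good model containing all of the objects under discussion, and $N = M \cap H(\omega_2)$.

Suppose that some condition forces that $\dot X$ is a subset of an ordinal $\lambda$ whose intersection with each countable set of the ground model is in the ground model. Extend it to a condition $r$ with $N \in a_r$ which decides $\dot X \cap M$. For $\alpha < \lambda$, let $D^1_\alpha$ and $D^0_\alpha$ be the sets of conditions forcing $\alpha \in \dot X$ and $\alpha \notin \dot X$, respectively. Let $X'$ be the set of $\alpha$ such that $D^1_\alpha$ is broad over $r \cap N$. Then $X' \in M$. For $\alpha \in M \cap \lambda$, Corollary \ref{generic} shows that the one of $D^0_\alpha$ and $D^1_\alpha$ which contains $r$ is broad over $r \cap N$ and the other is not. So $r$ forces that $\dot X \cap M = X' \cap M$. Since $r$ is $(M,\R)$-generic, it forces that $\dot X = X'$.

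Now consider an open graph on a separable metric space $X$ which is not countably chromatic, and fix a countable base. Suppose that some condition forces that $X$ is covered by independent sets $\dot H_n$ for $n < \omega$. Fix $z \in X$ which is not in any independent set belonging to $M$. Extend the condition to some $r$ with $N \in a_r$ which forces $z \in \dot H_n$ for a particular $n$. For each basic open set $B$, let $D_B$ be the set of conditions forcing that $\dot H_n$ meets $B$. Let $H$ be the set of points $z'$ such that $D_B$ is broad over $r \cap N$ for all basic $B$ containing $z'$. Then $H \in M$, and $z \in H$ by Corollary \ref{generic}(1). So $H$ contains two adjacent points. They have basic neighborhoods $B$ and $B'$ such that every point of $B$ is adjacent to every point of $B'$. No member of $D_B$ is compatible with a member of $D_{B'}$, contrary to Corollary \ref{generic}(2).
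\end{proof}

\begin{proof}[Proof of Theorem 1]
By Theorem \ref{main}, $V$ and $V[G]$ have the same subsets of $\omega_1$. The axiom $\BMM$ states that $(H(\omega_2),\in,\mathrm{NS}_{\omega_1})$ is $\Sigma_1$-elementary in the corresponding structure of any stationary set preserving forcing extension. It holds in $V$, and any such extension of $V[G]$ is also such an extension of $V$. So it holds in $V[G]$. In particular $\BPFA$ holds there, and by Corollary \ref{all} every Aronszajn tree is strongly non-saturated. The axiom $(*)$ states that determinacy holds in $L(\mathcal P(\omega))$ and that $L(\mathcal P(\omega_1))$ is a $\p_{\max}$-extension of this model. It holds in $V$ by the theorem of Asper\'{o} and Schindler \cite{AspSch}, and therefore in $V[G]$.

For every open graph on a separable metric space which is not countably chromatic, there is a proper forcing adding an uncountable clique \cite[Chapters 4 and 8]{Tpartition}. By Lemma \ref{preserve}, we can use this forcing after $\R$. So $\OCA$ holds in $V[G]$ by Lemma \ref{fa}.

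Finally, $\IGMP$ holds provided that for every cardinal $\lambda$ there is a forcing $\mathbb D$ with the $\omega_1$-covering and $\omega_1$-approximation properties which collapses $2^\lambda$ to $\omega_1$, such that the forcing axiom holds for $\mathbb D * \dot{\mathbb C}$ whenever $\dot{\mathbb C}$ names a c.c.c.\ forcing. Indeed, Viale and Wei\ss{} obtain stationarily many guessing models from this hypothesis \cite[Lemmas 4.1 and 4.6]{VW}, and Cox and Krueger observed that their models are indestructibly guessing \cite[Sections 3 and 4]{CK}. In $V[G]$, let $\mu = 2^\lambda$ and $\mathbb D = \R * \mathrm{Add}(\omega,1) * \mathrm{Col}(\omega_1,\mu)$. The covering and approximation properties hold by Proposition \ref{Rmain}, Lemma \ref{preserve}, \cite[Theorem 4.7]{VW}, and \cite[Lemma 1.7]{CK}. The forcing axiom holds by Lemma \ref{fa}.
\end{proof}

\begin{corollary}
Relative to a supercompact cardinal, $(*)$ and $\BMM$ are consistent with the statement that no non-trivial countably complete ideal on $\omega_1$ is $\omega_2$-saturated.
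\end{corollary}

\begin{proof}
In $V[G]$, let $\langle U_\alpha : \alpha < \omega_2 \rangle$ be almost disjoint uncountable subtrees of $T$, and write $T_\gamma = \{ t_{\gamma,n} : n < \omega \}$. For each $\alpha$, the sets $E_{\alpha,n} = \{ \gamma : t_{\gamma,n} \in U_\alpha \}$ cover $\omega_1$. So for any such ideal there is an $n$ such that $E_{\alpha,n}$ is positive for $\omega_2$-many $\alpha$. These sets have pairwise countable intersections.
\end{proof}

\section{An Iteration up to a Reflecting Cardinal}

For Theorem 2 we iterate the forcings of Section 3 together with arbitrary proper forcings. The former need not be proper in the models in which they are defined, so we have to prove directly that the iteration is proper.

\begin{definition}
Consider a countable support iteration $\langle \p_\alpha, \dot \q_\beta : \alpha \le \kappa, \ \beta < \kappa \rangle$ together with $\p_{\beta+1}$-names $\dot O_\beta$ for subsets of $T$. For $0 < \alpha \le \kappa$, define in $V[G_\alpha]$:
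\begin{itemize}
\item $\cO_\alpha$ is the set of $O \subseteq T$ such that $O_\beta \setminus O$ is countable for some $\beta < \alpha$;
\item $\cW_\alpha$ is the set of subtrees of $T^*$ which, for some $\beta < \alpha$, contain a subtree $W' \in V[G_{\beta+1}]$ such that $W' \cap O_\beta^*$ is stationary in $V[G_{\beta+1}]$.
\end{itemize}
The iteration is \emph{suitable} if $\q_0$ is trivial, $O_0$ is stationary and open, and for $0 < \alpha < \kappa$ we have $\q_\alpha = \R(\cO_\alpha,\cW_\alpha) * \dot \s_\alpha$, where $\dot \s_\alpha$ names a proper forcing and $O_\alpha$ is the set $O^0$ added by the first factor.
\end{definition}

The next proof shows inductively that $\omega_1$ is preserved, so that this definition makes sense at every stage.

\begin{lemma}\label{iterate}
Fix a suitable iteration and $\beta < \alpha \le \kappa$. Let $N \prec H(\theta)$ be countable and contain $\alpha$, $\beta$, and the iteration, and let $\delta = \delta_N$. Suppose that $q \in \p_{\beta+1}$ is $N$-generic and forces that $\dot m$ is a finite subset of $\dot O_\beta \cap T_\delta$.
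\begin{enumerate}
\item If $q$ forces that $\dot p \in \p_\alpha \cap N$ and $\dot p \res (\beta+1) \in \dot G_{\beta+1}$, then there is an $N$-generic $q' \in \p_\alpha$ with $q' \res (\beta+1) = q$ which forces that $\dot p \in \dot G_\alpha$, that $N[\dot G_\alpha]$ is good for $(\cO_\alpha,\cW_\alpha)$, and that $\dot m \subseteq Z(N[\dot G_\alpha])$.
\item If $\alpha < \kappa$ and $q$ forces that $\dot p \in \p_{\alpha+1} \cap N$ and $\dot p \res (\beta+1) \in \dot G_{\beta+1}$, then there is an $N$-generic $q' \in \p_{\alpha+1}$ with $q' \res (\beta+1) = q$ which forces that $\dot p \in \dot G_{\alpha+1}$ and $\dot m \subseteq \dot O_\alpha$.
\item If $\alpha < \kappa$, then for every subtree $W \in V[G_{\beta+1}]$ such that $W \cap O_\beta^*$ is stationary in $V[G_{\beta+1}]$, the set $W \cap O_\alpha^*$ is stationary in $V[G_{\alpha+1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
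We use induction on $\alpha$. Note that (1) for $\beta = 0$ implies that $\p_\alpha$ is proper and forces $(\cO_\alpha,\cW_\alpha)$ to be admissible. By Proposition \ref{Rmain}, $O_\alpha$ is then open and $O_\alpha \setminus O_\gamma$ is countable for all $\gamma < \alpha$.

To get (2) from (1), apply (1) to $\dot p \res \alpha$. In the resulting extension, use Lemma \ref{addmodel}, Corollary \ref{generic}, and the properness of $\s_\alpha$ to extend $p(\alpha)$ to an $N[G_\alpha]$-generic condition which gives all nodes of $m$ the color $0$.

To get (3) from (2), suppose that $p \in \p_{\alpha+1}$ forces that a $\p_{\beta+1}$-name $\dot W$ is a counterexample. Choose $N$ containing $p$ and $\dot W$, and an $N$-generic $q \le p \res (\beta+1)$. By Lemma \ref{openlevel}(1), we can let $\dot m$ name the set of entries of a member of $W \cap O_\beta^*$ of height $\delta_N$. The condition $q'$ given by (2) forces that $W \cap O_\alpha^*$ has a member of height $\delta_N$ and so is stationary. This is a contradiction.

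It remains to prove (1). Whenever $G_\alpha$ contains an $N$-generic condition, the sets $O_\gamma \cap T_\delta$ for $\gamma \in N \cap \alpha$ decrease, and their intersection is $Z(N[G_\alpha])$.

Suppose that $\alpha$ is a successor. Using (2) for its predecessor if necessary, we may assume that $\alpha = \beta+1$. Then $Z(N[G_\alpha]) = O_\beta \cap T_\delta$. By (3) for $\beta$, the family $\cW_\alpha$ consists of the subtrees $W$ such that $W \cap O_\beta^*$ is stationary. So $N[G_\alpha]$ is good by Lemma \ref{openlevel}, and $q' = q$ works.

Suppose that $\alpha$ is a limit. Fix an increasing sequence $\langle \beta_n : n < \omega \rangle$ cofinal in $N \cap \alpha$ with $\beta_0 = \beta$, and write $G^n$ for $G_{\beta_n+1}$. We construct $N$-generic conditions $q_n \in \p_{\beta_n+1}$ and $\p_{\beta_n+1}$-names $\dot p_n$ and $\dot m_n$, beginning with $q$, $\dot p$, and $\dot m$. We require that $q_{n+1} \res (\beta_n+1) = q_n$ and that $q_n$ forces
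$$
\dot p_n \in \p_\alpha \cap N, \qquad \dot p_n \res (\beta_n+1) \in G^n, \qquad \dot m_n \ \text{is a finite subset of} \ \dot O_{\beta_n} \cap T_\delta.
$$
At step $n$ we work in $V[G^n]$, where $q_n \in G^n$. Let $P$ be the set of $p \le p_n$ in $\p_\alpha$ such that $p \res (\beta_n+1) \in G^n$. We choose $p_{n+1} \in P \cap N$ and a finite set $m_{n+1}$ with $m_n \subseteq m_{n+1} \subseteq O_{\beta_n} \cap T_\delta$ according to one of the following tasks, each of which is listed infinitely often. Unless stated otherwise, $p_{n+1} = p_n$ and $m_{n+1} = m_n$. Note that $P \in N[G^n]$ and $P \cap N[G^n] \subseteq N$.
\begin{enumerate}
\item[(a)] \emph{A dense open subset $D \in N$ of $\p_\alpha$.} Choose $p_{n+1} \in P \cap D \cap N$.
\item[(b)] \emph{A $\p_{\gamma+1}$-name $\dot W \in N$ for a subtree, where $\gamma \in N \cap \alpha$.} If $\gamma \le \beta_n$ and $W \cap O_{\beta_n}^*$ is stationary, add to $m_n$ the entries of a member of this set of height $\delta$.
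\item[(c)] \emph{A $\p_\alpha$-name $\dot W \in N$ for a subtree, together with some $y \in T^*$ of height $\delta$.} Let $W' \in N[G^n]$ be the subtree consisting of all $s$ such that no member of $P$ forces $s \notin \dot W$. If some $s < y$ is not in $W'$, choose $p_{n+1} \in P \cap N$ forcing $s \notin \dot W$.
\end{enumerate}
We then obtain $q_{n+1}$ by applying (2) for $\beta_{n+1}$ to $q_n$, $\dot p_{n+1} \res (\beta_{n+1}+1)$, and $\dot m_{n+1}$.

Let $q' = \bigcup_n q_n$. As in the usual proof of the preservation of properness (see \cite{Abraham}), $q'$ forces that every $\dot p_n$ is in $\dot G_\alpha$. So $q'$ is $N$-generic by (a). Let $G_\alpha$ contain $q'$ and let $M = N[G_\alpha]$. Then $Z(M) = T_\delta \cap \bigcap_n O_{\beta_n}$, which contains every $m_n$.

If $W \in \cW_\alpha \cap M$, then a subtree witnessing this has a name as in (b). By (3), the hypothesis of (b) holds for this name at all large enough $n$. So $W$ meets $Z(M)^*$, and (G1) holds. Now suppose that a subtree $W \in M$ contains all strict predecessors of some $y \in Z(M)^*$. Consider a step $n$ at which $y$ and a name for $W$ were treated. Since $p_{n+1} \in G_\alpha$, all strict predecessors of $y$ are in $W'$. By Lemma \ref{openlevel}(2), $W' \cap O_{\beta_n}^*$ is stationary in $V[G^n]$. Since $p_n \in G_\alpha$, we have $W' \subseteq W$. So $W \in \cW_\alpha$, and (G2) holds.
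\end{proof}

\begin{corollary}\label{tail}
If $\p_\kappa$ is a suitable iteration, then $\p_\kappa$ is proper, and for each $\beta < \kappa$ the quotient $\p_\kappa / G_{\beta+1}$ is proper in $V[G_{\beta+1}]$.
\end{corollary}

\begin{proof}
The first statement follows from Lemma \ref{iterate}(1). Since $\p_{\beta+1}$ is proper, the quotient is equivalent to the countable support iteration of the remaining iterands as computed in $V[G_{\beta+1}]$ (see \cite{Biter}). Preceded by a trivial step, and with $O_\beta$ as its initial set, this iteration is suitable. Indeed, omitting the stages $\gamma < \beta$ does not change $\cO_\alpha$ for $\alpha > \beta$, because $O_\beta \setminus O_\gamma$ is countable, and it does not change $\cW_\alpha$, by Lemma \ref{iterate}(3). So the first statement applies in $V[G_{\beta+1}]$.
\end{proof}

A cardinal $\kappa$ is \emph{reflecting} if it is inaccessible and $V_\kappa \prec_{\Sigma_2} V$. This property is preserved by forcings of size less than $\kappa$, and $\BPFA$ implies that $\omega_2$ is reflecting in $L$ \cite{GS}. By \cite{Bagaria}, $\BPFA$ holds iff every $\Sigma_1$ statement with a parameter in $H(\omega_2)$ which can be forced by a proper forcing is true. The bookkeeping below is that of the usual consistency proof.

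\begin{proof}[Proof of Theorem 2]
The lower bound is the result of \cite{GS} just quoted. Conversely, let $\kappa$ be reflecting, and let $f : \kappa \to V_\kappa$ take each value cofinally often. Define a suitable iteration with $O_0 = T$ as follows. Let $V^\alpha$ be the extension of $V[G_\alpha]$ by $\R(\cO_\alpha,\cW_\alpha)$. Suppose that $f(\alpha) = (\varphi,\dot a)$, where $\varphi$ is a $\Sigma_1$ formula and $\dot a$ is a $\p_\beta$-name for some $\beta \le \alpha$. If in $V^\alpha$ some proper forcing of rank less than $\kappa$ forces $\varphi(a)$, let $\s_\alpha$ be such a forcing. In all other cases let $\s_\alpha$ be trivial. For $\alpha < \kappa$, $\p_\alpha$ has size less than $\kappa$. So $\p_\kappa$ is $\kappa$-c.c., and it is proper by Corollary \ref{tail}.

Let $G$ be generic for $\p_\kappa$. Suppose that in $V[G]$, $a \in H(\kappa)$ and some proper forcing forces the $\Sigma_1$ statement $\varphi(a)$. Then $a$ has a $\p_\beta$-name $\dot a \in V_\kappa$ for some $\beta < \kappa$. Fix $\alpha > \beta$ with $f(\alpha) = (\varphi,\dot a)$. By Corollary \ref{tail}, $V[G]$ is a proper forcing extension of $V^\alpha$. So in $V^\alpha$ there is a proper forcing which forces $\varphi(a)$. This is a $\Sigma_2$ statement and $\kappa$ is reflecting in $V^\alpha$, so there is such a forcing of rank less than $\kappa$. Hence $\varphi(a)$ holds in $V[G_{\alpha+1}]$, and therefore in $V[G]$. In particular, every ordinal below $\kappa$ has size at most $\omega_1$ in $V[G]$. So $\kappa = \omega_2$ and $\BPFA$ holds.

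For $0 < \alpha < \kappa$ we have $T^* \in \cW_\alpha$. So by Proposition \ref{Rmain} and Lemma \ref{opensub}, the set $O^1$ added at stage $\alpha$ contains an uncountable subtree $U_\alpha$ modulo a non-stationary set. If $\alpha < \beta$, then $U_\alpha \cap O_\alpha$ and $U_\beta \setminus O_\alpha$ are both non-stationary, so $U_\alpha \cap U_\beta$ is countable. Thus $T$ is not saturated, and Corollary \ref{all} applies.
\end{proof}

\section{An Unbounded Forcing Axiom Implies Saturation}

Our last result shows that after a collapse, the maximality of an almost disjoint family of subtrees can be made absolute by a c.c.c.\ forcing. The idea is similar to that of freezing a gap.

\begin{proof}[Proof of Theorem 3]
Let $S$ be an Aronszajn tree. Suppose for a contradiction that $\mathcal F$ is a maximal almost disjoint family of uncountable subtrees of $S$ of size greater than $\omega_1$. Force with countable conditions to add an enumeration $\langle U_\zeta : \zeta < \omega_1 \rangle$ of $\mathcal F$. In the extension, every uncountable subtree of $S$ contains one from the ground model \cite[Lemma 3.1]{Bbases}, and so it has uncountable intersection with some $U_\zeta$.

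Let $\mathbb C$ consist of the pairs $(w,e)$ of finite sets $w \subseteq \omega \times S$ and $e \subseteq \omega \times \omega_1$ such that
$$
(n,t) \in w, \ (n,\delta) \in e, \ \delta \le \h(t) \quad \Longrightarrow \quad t \res \delta \in \bigcup_{\zeta < \delta} U_\zeta,
$$
ordered by reverse inclusion in both coordinates.

We claim that $\mathbb C$ is c.c.c. Let $\langle (w_\eta,e_\eta) : \eta < \omega_1 \rangle$ be conditions. We may assume that both coordinates form $\Delta$-systems, with roots $w$ and $e$, and that each $w_\eta \setminus w$ has size $k$. We may also assume that all heights of nodes and all ordinals $\delta$ occurring in $w_\eta \setminus w$ and $e_\eta \setminus e$ are at least $\eta$ and exceed those occurring in the earlier conditions. If $k = 0$, any two of the conditions are compatible. Otherwise, let $y_\eta$ be the $k$-tuple of the restrictions to level $\eta$ of the nodes occurring in $w_\eta \setminus w$. Let $W$ be the downward closure of $\{ y_\eta : \eta < \omega_1 \}$ in the $k$-th power of $S$.

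The projection of an uncountable subtree of $W$ to any coordinate is an uncountable subtree of $S$. So by shrinking $k$ times, we find $\zeta_0,\ldots,\zeta_{k-1}$ and an uncountable subtree $W' \subseteq W$ whose $i$-th projection is contained in $U_{\zeta_i}$ for each $i < k$. Fix $\xi$ greater than every $\zeta_i$. Choose $y \in W'$ whose height exceeds $\xi$ and all ordinals occurring in $e_\xi$, and choose $\eta$ with $y \le y_\eta$. Then $\xi < \eta$, and $(w_\xi \cup w_\eta, e_\xi \cup e_\eta)$ is a condition. This proves the claim.

For $t \in S$ and $\delta > \h(t)$, any condition can be extended by adding $(n,t)$ and $(n,\delta)$ for an unused $n$. So the forcing axiom gives, in the ground model, subtrees $U_\zeta \in \mathcal F$ for $\zeta < \omega_1$, together with subtrees $W_n \subseteq S$ and sets $E_n \subseteq \omega_1$ for $n < \omega$, such that:
\begin{itemize}
\item if $\delta \in E_n$, then $W_n \cap S_\delta \subseteq \bigcup_{\zeta < \delta} U_\zeta$;
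\item if $t \in S$ and $\delta > \h(t)$, then $t \in W_n$ and $\delta \in E_n$ for some $n$.
\end{itemize}
Let $U \in \mathcal F$ be different from every $U_\zeta$. Choose $t \in U$ outside of all of the sets $U \cap W_n$ which are countable. Choose $\delta > \h(t)$ such that $U \cap U_\zeta$ lies below level $\delta$ for all $\zeta < \delta$, and fix $n$ with $t \in W_n$ and $\delta \in E_n$. Then $U \cap W_n$ is uncountable, so it has a node of height $\delta$. This node is in $U \cap U_\zeta$ for some $\zeta < \delta$, which is a contradiction.
\end{proof}

The proof of Theorem 1 used stationary reflection, a forcing of Namba type, and the correct interpretation of stationary sets. We do not know whether these are needed.

\begin{question}
Does $\PFA$ imply that some forcing which adds no subsets of $\omega_1$ makes an Aronszajn tree non-saturated?
\end{question}

\end{document}
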